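# The Weihrauch degree of Frostman's lemma in every complete separable metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Fouché showed that finding a Frostman measure on a closed subset of [0,1], with the exponent as part of the input, has Weihrauch degree $\mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}}$. We classify the problem for every complete separable metric space and every fixed positive exponent. Up to continuous Weihrauch equivalence exactly three degrees occur, and a geometric criterion decides among them. We also classify the version with prescribed support. For Euclidean spaces and Hilbert space, with computable exponents, all the equivalences are computable. The main geometric step is a Hurewicz-type dichotomy for Hausdorff measure.

## 1. Introduction

Let $(X,d)$ be a complete separable metric space and $s>0$. Let $\mathcal F$ be the set of finite Borel measures $\mu$ such that $\mu(B(x,r))\le r^s$ for every open ball. A *Frostman measure* is a nonzero member of $\mathcal F$. We study two problems, each defined on the closed sets for which it has a solution.

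- $\mathrm{Frost}_{X,s}$: given a closed $A\subseteq X$, find a Frostman measure with support contained in $A$.
- $\mathrm{StrictFrost}_{X,s}$: given a closed $A\subseteq X$, find a Frostman measure with support equal to $A$.

We write $\le_W$ for Weihrauch reducibility. We write $\le^c_W$ for continuous Weihrauch reducibility, that is, reducibility relative to some oracle. Let $\lambda$ be the uniform measure on $2^{\mathbb N}$. Besides the limit operator $\lim$, we use these benchmark problems.

- $\mathsf C_P$: find a point in a given nonempty closed subset of $P$.
- $\mathsf{DS}_P$: find a dense sequence in a given nonempty closed subset of $P$.
- $\mathsf{PC}$: find a point in a given closed $A\subseteq 2^{\mathbb N}$ with $\lambda(A)>0$.
- $\mathsf{BD}$ ("bounded density"): given a closed $A\subseteq2^{\mathbb N}$ with $\lambda(A)>0$, find a nonzero measure $\mu\le\lambda$ carried by $A$.

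### Previous results

Pauly and Fouché [PF] treated $X=[0,1]$, with $s$ as part of the input. They proved
$$\mathrm{Frost}\equiv_W \mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}},\qquad \mathrm{StrictFrost}\equiv_W\lim .$$
To my knowledge this is still the best classification of these problems.

Later work concerns neighbouring questions. Marcone and Valenti [MV] classified the Hausdorff and Fourier dimension functions in Euclidean space. Gruner and Reimann [GR] showed that one Turing jump suffices for Besicovitch's theorem on subsets of finite measure in Cantor space. Beyond the compact setting, Kjos-Hanssen and Reimann [KR] constructed a $\Pi^0_2$ set of positive Hausdorff measure with no hyperarithmetically coded closed subset of positive measure.

### New results

Write $\mathcal H^s$ for Hausdorff measure. If $\mathcal H^s(X)=0$, both problems have empty domain. If $\mathcal H^s$ is σ-finite, then by tightness it is carried by a σ-compact set. So the following cases are exclusive and cover everything else.

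**Theorem A (trichotomy).** Let $X$ be a complete separable metric space, $s>0$ and $\mathcal H^s(X)>0$. Up to $\equiv^c_W$, the degrees are as follows.

| Case | $\mathcal H^s$ on $X$ is | $\mathrm{Frost}_{X,s}$ | $\mathrm{StrictFrost}_{X,s}$ |
|---|---|---|---|
| I | σ-finite | $\mathsf{BD}$ | $\lim$ |
| II | not σ-finite, but carried by a σ-compact set | $\mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}}$ | $\lim$ |
| III | not carried by any σ-compact set | $\mathsf C_{\mathbb N^{\mathbb N}}$ | $\mathsf{DS}_{\mathbb N^{\mathbb N}}$ |

These degrees are distinct. Relative to every oracle,
$$\mathsf{BD}<_W\mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}}<_W\lim<_W\mathsf C_{\mathbb N^{\mathbb N}}<_W\mathsf{DS}_{\mathbb N^{\mathbb N}}.\tag{1}$$

No doubling, compactness or finite-dimensionality assumption is made on $X$.

**Theorem B (computable equivalences).** Let $s>0$ be computable.

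1. Let $X$ be $[0,1]^m$ or $\mathbb R^m$. Then $\mathrm{Frost}_{X,s}\equiv_W\mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}}$ if $s<m$, and $\mathrm{Frost}_{X,m}\equiv_W\mathsf{BD}$. Also $\mathrm{StrictFrost}_{X,s}\equiv_W\lim$ if $s\le m$.
2. $\mathrm{Frost}_{\ell^2,s}\equiv_W\mathsf C_{\mathbb N^{\mathbb N}}$ and $\mathrm{StrictFrost}_{\ell^2,s}\equiv_W\mathsf{DS}_{\mathbb N^{\mathbb N}}$.
3. The oracle in Theorem A cannot be dropped in general, even for a computably compact computable metric space and $s=1/2$.

The upper bounds $\mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}}$ and $\lim$ are uniform in $s$, so the case $X=[0,1]$ contains the theorem of [PF]. It also shows that the degree of Frost is attained at each computable exponent in $(0,1)$ and drops strictly at $s=1$.

Case III rests on a purely geometric theorem.

**Theorem C.** For every complete separable metric space $X$ and every $s>0$, exactly one of the following holds.

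- (a) $X$ is the union of a σ-compact set and an $\mathcal H^s$-null set.
- (b) There are a closed $F\subseteq X$ and a continuous $\varphi:F\to\mathbb N^{\mathbb N}$ such that, for every $z\in\mathbb N^{\mathbb N}$, the fibre $\varphi^{-1}(z)$ is the support of a Frostman measure.

Finally we locate $\mathsf{BD}$. An oracle $Z$ is in $\mathrm{High(CR,MLR)}$ if every sequence that is computably random relative to $Z$ is Martin-Löf random.

**Proposition D.** An oracle computes a solution to every computable instance of $\mathsf{BD}$ if and only if it is in $\mathrm{High(CR,MLR)}$. Moreover, $\mathsf C_{\mathbb N}\times\mathsf{PC}<_W\mathsf{BD}$.

**Sources of the methods.** Coding by maps with large fibres comes from [PF], where the construction is credited to Shmerkin. The Cantor construction in Section 3 resembles the one in the mass transference principle [BV]. Proposition D adapts martingale arguments of Bienvenu and Miller [BM].

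Two auxiliary results are variants of known theorems. Lemma 4 is a variant of Davies's theorem on disjoint subsets of non-σ-finite sets [Da]. Lemma 6 is a variant of the theorem by which Liu [Liu] separated $\mathrm{High(CR,MLR)}$ from the PA degrees, following work of Greenberg, Miller and Nies [GMN]. We prove both in the forms needed here.

## 2. Preliminaries

### Measures

We use the unnormalized Hausdorff measure, defined by sums $\sum(\operatorname{diam}E_i)^s$. Every $\mu\in\mathcal F$ satisfies $\mu(E)\le(\operatorname{diam}E)^s$. Hence $\mu$ is atomless and $\mu\le\mathcal H^s$. Conversely, if a finite measure satisfies $\mu(E)\le C(\operatorname{diam}E)^s$ for all Borel $E$, then a positive multiple of it lies in $\mathcal F$.

The set $\mathcal F$ is closed under passing to smaller measures and under weak limits. It is also closed under countable convex combinations of members of mass at most 1. When forming such combinations we first scale down to mass at most 1.

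We use the following theorem of Howroyd [Ho]; see also [Ma, Chapter 8].

**(H)** *Every Borel $E\subseteq X$ with $\mathcal H^s(E)>0$ contains a compact $L$ with $0<\mathcal H^s(L)<\infty$. Every compact set of positive $\mathcal H^s$-measure carries a Frostman measure.*

In particular, the instances of $\mathrm{Frost}_{X,s}$ are exactly the closed sets of positive $\mathcal H^s$-measure.

**Lemma 1.** Let $\mathcal J$ be a σ-ideal on $X$ containing all singletons, and let $Y\notin\mathcal J$. There are a point $x_\infty$ and open balls $V_n$ converging to $x_\infty$ such that $Y\cap V_n\notin\mathcal J$ for all $n$. Their closures are pairwise disjoint and omit $x_\infty$.

*Proof.* Let $Y^*$ be the set of points all of whose neighbourhoods $V$ satisfy $Y\cap V\notin\mathcal J$. By second countability, $Y\setminus Y^*\in\mathcal J$. Hence $Y^*$ is nonempty and has no isolated points. Choose $x_\infty,x_n\in Y^*$ so that $d_n=d(x_n,x_\infty)$ satisfies $0<d_{n+1}<d_n/4$. Put $V_n=B(x_n,d_n/2)$. ∎

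### Representations

Fix a countable dense set $X_0\subseteq X$. Basic balls have centres in $X_0$ and rational radii. Let $\mathcal U$ be the family of finite unions of basic balls.

We use the representations of [PF]. A closed set is named by a list of basic balls whose union is its complement. A measure $\mu$ is named by a list of all $(U,q)\in\mathcal U\times\mathbb Q$ with $\mu(U)>q$.

The space $X$, the number $s$, and any countable collection of fixed points, open or closed sets, and continuous maps on closed sets are computable relative to a single oracle. Relative to such fixed data, the following operations are computable.

- Scaling a measure, restricting it to an open set, and forming a convergent countable sum of measures.
- For a continuous $\varphi$ on a closed set $F$, taking preimages of closed sets and pushing forward measures carried by $F$. Indeed, from an open $V$ we obtain an open $V'$ with $\varphi^{-1}(V)=F\cap V'$, and then $\varphi_*\mu(V)=\mu(V')$.
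- Forming $\{x_\infty\}\cup\bigcup_nA_n$ from closed sets $A_n\subseteq V_n$, with $V_n$ as in Lemma 1.
- Finding a dense sequence in the support of a nonzero measure on $2^{\mathbb N}$ or $\mathbb N^{\mathbb N}$. To do this, list the cylinders of positive measure, and from each one follow a chain of subcylinders of positive measure.

We also use these standard facts [BBP, BGP]:

- $\mathsf C_{\mathbb N\times2^{\mathbb N}}\equiv_W\mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}}$.
- The problem $\lim$ is equivalent to the Turing jump, and to finding the characteristic function of an enumerated subset of $\mathbb N$.
- $\mathsf C_{\mathbb N}\times\mathsf C_{2^{\mathbb N}}<_W\lim<_W\mathsf C_{\mathbb N^{\mathbb N}}$, relative to every oracle.

## 3. Proof of Theorem C

Suppose (b) holds and $K$ is σ-compact. Then $\varphi(K\cap F)$ is σ-compact, so it omits some $z\in\mathbb N^{\mathbb N}$. The fibre over $z$ is disjoint from $K$ and has positive $\mathcal H^s$-measure. So (a) fails.

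Now assume that (a) fails. For Borel $E$ put
$$\operatorname{cap}(E)=\sup_{\mu\in\mathcal F}\mu(E),\qquad \gamma(E)=\inf\{\operatorname{cap}(E\setminus K):K\text{ is σ-compact}\}.$$
Both set functions are monotone and countably subadditive. The infimum is attained, by the union of a minimizing sequence. By (H), $\gamma(E)=0$ exactly when $E$ is covered by a σ-compact set and a null set. Thus $\gamma(X)>0$.

A *dyadic ball* is a ball $B(q,r)$ with a designated centre $q\in X_0$ and a designated radius $r=2^{-k}$, $k\in\mathbb N$. Call it *wide* if there is $\eta>0$ such that
$$\gamma\Big(B(q,r)\setminus\bigcup_{p\in S}B(p,r/2)\Big)>\eta\quad\text{for every finite }S\subseteq X_0.\tag{2}$$
Let $W_k$ be the union of the wide balls of radius at most $2^{-k}$, and let $W=\bigcap_kW_k$.

### Step 1: $\gamma(X\setminus W)=0$

Fix $k$ and a dyadic ball $B$ of radius $2^{-k}$, and put $E=B\setminus W_k$. By countable subadditivity it suffices to show $\gamma(E)=0$.

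Given $\varepsilon>0$, we construct finite unions $G_j$ of dyadic balls of radius $2^{-k-j}$, with $G_0=B$ and
$$\gamma\big((E\cap G_j)\setminus G_{j+1}\big)\le\varepsilon2^{-j-1}.$$
This is possible because a ball of $G_j$ that meets $E$ is not wide. It is therefore covered by finitely many dyadic balls of half its radius, up to a set of arbitrarily small $\gamma$.

The set $\bigcap_jG_j$ is totally bounded. Its closure is compact, so $\gamma(\bigcap_jG_j)=0$. Hence $\gamma(E)\le\varepsilon$, as required.

In particular $W\neq\emptyset$, so wide balls exist.

### Step 2: spreading mass in a wide ball

*Let $B=B(q,r)$ be wide. There are compact sets $L_a\subseteq B\cap W$, $a\in\mathbb N$, at mutual distance at least $r/4$, and probability measures $\nu_a$ on $L_a$, such that*
$$\nu_a(B(x,t))\le\Big(\frac t{9r}\Big)^s\qquad(x\in X,\ 0<t\le r/8).\tag{3}$$

Take $\eta$ as in (2). We first find compact sets $K_n\subseteq B\cap W$ at mutual distance at least $r/4$, and measures $\mu_n\in\mathcal F$ of mass $\eta$ carried by $K_n$.

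Given $K_0,\dots,K_{n-1}$, cover them by finitely many balls $B(p,r/4)$ with $p\in S\subseteq X_0$. By (2) and Step 1,
$$\operatorname{cap}\Big((B\cap W)\setminus\bigcup_{p\in S}B(p,r/2)\Big)>\eta .$$
So some member of $\mathcal F$ gives mass greater than $\eta$ to a compact subset $K_n$ of this set. Restrict it to $K_n$ and scale it down to obtain $\mu_n$.

Choose an integer $N$ with $N\eta\ge(9r)^s$, and put
$$L_a=\bigcup_{aN\le n<(a+1)N}K_n,\qquad \nu_a=\frac1{N\eta}\sum_{aN\le n<(a+1)N}\mu_n .$$
An open ball of radius $t\le r/8$ meets at most one $K_n$. Its $\nu_a$-measure is therefore at most $t^s/(N\eta)$, which proves (3).

### Step 3: the children of a wide ball

Keep the notation of Step 2 and fix $a$. Since $L_a$ is a compact subset of $W$, it is covered by finitely many wide balls $B(q_i,r_i)$ that meet $L_a$ and have $r_i\le r/100$.

Go through these balls in order of decreasing radius. Keep the $i$-th ball if
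$$d(q_i,q_j)>4(r_i+r_j)\tag{4}$$
for every ball $j$ already kept. A rejected ball lies in $B(q_j,9r_j)$ for some kept $j$. So we can partition $L_a$ into Borel sets $Y_i\subseteq B(q_i,9r_i)$, indexed by the kept balls.

Put $w_i=\nu_a(Y_i)$. The kept balls with $w_i>0$ are the *children of $B$ of type $a$*, and $w_i$ is the *weight* of child $i$. Since $9r_i\le r/8$, (3) gives
$$\sum_iw_i=1,\qquad w_i\le(r_i/r)^s.\tag{5}$$

The *hull* of $B(q,r)$ is the closed ball with centre $q$ and radius $2r$. The hull of a child of type $a$ lies within distance $3r/100$ of $L_a$. Consequently:

- the hull of each child is contained in the hull of $B$;
- hulls of children of different types are at distance greater than $r/8$;
- by (4), hulls of distinct children $i,j$ of the same type are at distance greater than $2(r_i+r_j)$.

Each type has finitely many children. Hence the hulls of all children of $B$ form a discrete family: every point of $X$ has a neighbourhood that meets at most one of them.

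### Step 4: the map $\varphi$

Start with one wide ball, of radius $r_*$, and iterate Step 3. This gives a tree of wide balls. By induction, the hulls on each level form a discrete family, so their union is closed. Let $F$ be the intersection of these unions.

A point $x\in F$ lies in exactly one hull on each level, and these hulls form a branch. Let $\varphi(x)$ be the sequence of types along that branch. Each coordinate of $\varphi$ is locally constant, so $\varphi$ is continuous.

Fix $z\in\mathbb N^{\mathbb N}$. The nodes whose successive types agree with $z$ form a finitely branching tree without leaves. By completeness, its space of branches is homeomorphic to $\varphi^{-1}(z)$.

Give the root mass $r_*^s$. Give each child in this subtree the mass of its parent times its weight. By (5), this defines a measure $\mu_z$ on $\varphi^{-1}(z)$, and a node of radius $r$ has mass at most $r^s$. All these masses are positive, so $\operatorname{supp}\mu_z=\varphi^{-1}(z)$.

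### Step 5: the Frostman estimate

Let $E\subseteq\varphi^{-1}(z)$ be a Borel set of diameter $t$. We show $\mu_z(E)\le(56t)^s$. If $t=0$, this holds because the masses along a branch tend to zero.

If $t>0$, take the deepest node $B(q,r)$ whose hull contains $E$. Then $E$ meets the hulls of at least two children of this node. All the children whose hulls it meets have the same type $a$.

If $t>r/56$, then $\mu_z(E)\le r^s\le(56t)^s$.

Suppose $t\le r/56$, and fix $x\in E$. If $E$ meets the hull of child $i$, then $t>2r_i$, because $E$ also meets another hull of type $a$. Moreover $d(x,q_i)\le t+2r_i$. Therefore
$$Y_i\subseteq B(x,t+11r_i)\subseteq B(x,7t).$$
The sets $Y_i$ are disjoint and $7t\le r/8$. Summing over the children whose hulls meet $E$ and using (3),
$$\mu_z(E)\le r^s\sum_i\nu_a(Y_i)\le r^s\nu_a(B(x,7t))\le t^s .$$
Thus $112^{-s}\mu_z$ is a Frostman measure with support $\varphi^{-1}(z)$. This proves (b). ∎

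## 4. Compact sets of non-σ-finite measure

**Lemma 2.** Let $\nu$ be a finite Borel measure, and put $\Theta(x)=\limsup_{r\to0}\nu(B(x,r))/r^s$. Then $\mathcal H^s$ is σ-finite on the Borel set $\{\Theta>0\}$. Moreover, $\nu(L)=0$ for every compact $L\subseteq\{\Theta=0\}$ with $\mathcal H^s(L)<\infty$.

*Proof.* This is the usual density comparison. Given $\delta>0$, cover $\{\Theta>1/j\}$ by balls $B(x,r)$ with $r<\delta$ and $r^s<j\nu(B(x,r))$. The $5r$-covering lemma gives $\mathcal H^s_{10\delta}(\{\Theta>1/j\})\le10^sj\nu(X)$. This proves the first assertion.

For the second, fix $\varepsilon>0$. The closed sets
$$L_k=\{x\in L:\nu(B(x,r))\le\varepsilon r^s\text{ for all }r<1/k\}$$
increase to $L$. A Borel set of diameter $t<1/k$ that meets $L_k$ has $\nu$-measure at most $\varepsilon t^s$. Hence $\nu(L_k)\le\varepsilon\mathcal H^s(L)$. Let $k\to\infty$ and then $\varepsilon\to0$. ∎

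**Lemma 3.** If $\mathcal H^s$ is not σ-finite on a Borel set $E$, and $\nu$ is a finite Borel measure, then $E$ carries a Frostman measure singular to $\nu$.

*Proof.* By Lemma 2, $E\cap\{\Theta=0\}$ has positive $\mathcal H^s$-measure. By (H), it contains a compact $L$ of finite $\mathcal H^s$-measure that carries a Frostman measure. By Lemma 2 again, $\nu(L)=0$. ∎

**Lemma 4.** Let $K$ be compact and $V$ open, and suppose $\mathcal H^s$ is not σ-finite on $K\cap V$. There are a compact $F\subseteq K\cap V$ and a continuous $\varphi:F\to2^{\mathbb N}$ such that $\varphi^{-1}(z)$ carries a Frostman measure for every $z\in2^{\mathbb N}$.

*Proof.* Let $\mathcal F_K$ consist of the members of $\mathcal F$ carried by $K$. For a finite measure $\nu$ and $U\in\mathcal U$, put
$$c_\nu(U)=\sup\{\mu(U):\mu\in\mathcal F_K,\ \mu\perp\nu\}.$$
If $\nu\ll\nu'$, then $c_{\nu'}\le c_\nu$. Any countable family of finite measures is absolutely continuous with respect to a single finite measure. As $\mathcal U$ is countable, some $\nu_0$ therefore minimizes $c_\nu(U)$ for all $U\in\mathcal U$ at once. Write $c=c_{\nu_0}$.

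By Lemma 3 there are $\alpha>0$ and $U_\emptyset\in\mathcal U$ with $\overline{U_\emptyset}\subseteq V$ and $c(U_\emptyset)>\alpha$.

Suppose $c(U)>\alpha$. Choose $\mu_0\in\mathcal F_K$ singular to $\nu_0$ with $\mu_0(U)>\alpha$. By minimality, $c_{\nu_0+\mu_0}(U)>\alpha$. So we can choose $\mu_1\in\mathcal F_K$ singular to $\nu_0+\mu_0$ with $\mu_1(U)>\alpha$.

Since $\mu_0\perp\mu_1$, there are disjoint compact sets $K_0,K_1\subseteq U$ with $\mu_i(K_i)>\alpha$. Choose neighbourhoods $U_0,U_1\in\mathcal U$ of these sets, with disjoint closures contained in $U$. Then $c(U_0),c(U_1)>\alpha$.

Iterating gives a Cantor scheme $(U_\sigma)$ with $c(U_\sigma)>\alpha$ for all $\sigma$. Put
$$F=K\cap\bigcap_n\bigcup_{|\sigma|=n}\overline{U_\sigma},$$
and let $\varphi$ read off the branch. For every $z$ and $n$, the set $K\cap\overline{U_{z\restriction n}}$ carries a member of $\mathcal F$ of mass $\alpha$. Since $K$ is compact, these measures have a weak limit point as $n\to\infty$. It lies in $\mathcal F$, has mass $\alpha$, and is carried by $\varphi^{-1}(z)$. ∎

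## 5. The equivalences in Theorem A

### 5.1 Upper bounds

**Lemma 5.** Let $P=\mathbb N\times2^{\mathbb N}$ in Cases I and II, and $P=\mathbb N^{\mathbb N}$ in Case III. Then $\mathrm{Frost}_{X,s}\le^c_W\mathsf C_P$ and $\mathrm{StrictFrost}_{X,s}\le^c_W\mathsf{DS}_P$.

*Proof.* In Cases I and II, choose nonempty compact sets $K_n$ whose union carries $\mathcal H^s$. The space $\operatorname{Prob}(K_n)$ of probability measures is compact and metrizable in the weak topology. So there are continuous surjections $g_n:2^{\mathbb N}\to\operatorname{Prob}(K_n)$. Put $\Gamma(\langle n,k\rangle,p)=g_n(p)/(k+1)$.

In Case III, $\operatorname{Prob}(X)$ is Polish, so there is a continuous surjection $g:\mathbb N^{\mathbb N}\to\operatorname{Prob}(X)$. Put $\Gamma(k^\frown p)=g(p)/(k+1)$.

In either case, $p\mapsto\Gamma(p)(U)$ is lower semicontinuous for every open $U$. So a name of $\Gamma(p)$ can be produced continuously from $p$.

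Given a closed set $A$, let $S(A)$ be the set of $p\in P$ such that
$$\Gamma(p)(X\setminus A)=0\quad\text{and}\quad\Gamma(p)(B(q,r))\le r^s\ \text{ for all basic balls }B(q,r).$$
A violation of these conditions is semidecidable, so a name of $A$ yields a name of the closed set $S(A)$. Every ball of radius $r$ lies in basic balls with radii arbitrarily close to $r$. Hence $p\in S(A)$ exactly when $\Gamma(p)$ is a Frostman measure carried by $A$.

Let $V$ be open, and suppose some Frostman measure $\mu$ carried by $A$ has $\mu(V)>0$. Then $\Gamma(p)(V)>0$ for some $p\in S(A)$. To see this in Case III, scale $\mu$ down to a total mass of the form $1/(k+1)$. In Cases I and II, first restrict $\mu$ to some $K_n$ with $\mu(V\cap K_n)>0$; such an $n$ exists because $\mu\le\mathcal H^s$.

Taking $V=X$ shows that $S(A)\ne\emptyset$ for every instance $A$. Any point of $S(A)$ yields a solution, which proves the first reduction.

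Now let $A$ be the support of a Frostman measure, and let $(p_j)$ be dense in $S(A)$. If an open set $V$ meets $A$, then $\Gamma(p)(V)>0$ for some $p\in S(A)$. By lower semicontinuity, the same holds for some $p_j$. Thus $\sum_j2^{-j-1}\Gamma(p_j)$ is a Frostman measure with support $A$. ∎

We have $\mathsf{DS}_{\mathbb N\times2^{\mathbb N}}\le_W\lim$. Indeed, by compactness the jump of a name decides which cylinders meet the closed set, and so computes a point of the set in each of them. Hence $\mathrm{StrictFrost}_{X,s}\le_W^c\lim$ in Cases I and II.

### 5.2 The lower bound $\lim$

Apply Lemma 1 to $Y=X$ and the null sets. By (H), each $V_n$ contains the compact support $T_n$ of a Frostman measure. From an enumeration of a set $E\subseteq\mathbb N$, form the closed set
$$A=\{x_\infty\}\cup\bigcup_nT_{2n+1}\cup\bigcup_{n\notin E}T_{2n}.$$
It is the support of a convex combination of the corresponding measures.

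If $\mu$ has support $A$, then $n\notin E$ exactly when $\mu(V_{2n})>0$. So a name of $\mu$ enumerates the complement of $E$. Together with the given enumeration, it decides $E$. Hence $\lim\le^c_W\mathrm{StrictFrost}_{X,s}$.

### 5.3 Lower bounds in Case III

Take $F$ and $\varphi$ from Theorem C. Given a nonempty closed $S\subseteq\mathbb N^{\mathbb N}$, form $A=\varphi^{-1}(S)$. Choose a dense sequence $(x_j)$ in $A$. A convex combination of Frostman measures whose supports are the fibres through the points $x_j$ has support $A$. So $A$ is an instance of both problems.

If $\mu\neq0$ is carried by $A$, then $\varphi_*\mu$ is a nonzero measure carried by $S$. From it we compute a point of $S$.

If $\operatorname{supp}\mu=A$, then $\operatorname{supp}\varphi_*\mu=S$, because $\varphi$ is continuous and surjective. From it we compute a dense sequence in $S$.

These are the two lower bounds in Case III.

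### 5.4 The lower bound in Case II

Some compact set $K$ has non-σ-finite measure. Apply Lemma 1 to $K$ and the ideal of σ-finite sets. Lemma 4 then gives compact sets $F_n\subseteq V_n$ and maps $\varphi_n:F_n\to2^{\mathbb N}$.

Given a nonempty closed $S\subseteq\mathbb N\times2^{\mathbb N}$ with sections $S_n$, form
$$A=\{x_\infty\}\cup\bigcup_n\varphi_n^{-1}(S_n).$$
This set contains a fibre, so it carries a Frostman measure. Any such measure $\mu$ is atomless, so we can find $n$ with $\mu(V_n)>0$. The measure $(\varphi_n)_*(\mu|_{V_n})$ is nonzero and carried by $S_n$. It yields a point of $S_n$.

Thus $\mathsf C_{\mathbb N\times2^{\mathbb N}}\le^c_W\mathrm{Frost}_{X,s}$.

### 5.5 Case I

Let $Y\subseteq X$ be a Borel set of positive $\mathcal H^s$-measure. By σ-finiteness there is a probability measure $\nu$ with the same null sets as $\mathcal H^s|_Y$. It is atomless. By the isomorphism theorem for measures [Ke, 17.41], there is a Borel isomorphism $\psi:2^{\mathbb N}\to Y$ with $\psi_*\lambda=\nu$.

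**Proof that $\mathrm{Frost}_{X,s}\le^c_W\mathsf{BD}$.** Take $Y=X$. Call a compact $L\subseteq2^{\mathbb N}$ *good* if $\psi|_L$ is continuous and $c\,\psi_*(\lambda|_L)\in\mathcal F$ for some rational $c>0$.

Every Borel set $C$ with $\lambda(C)>0$ contains a good set of positive measure. Indeed, by (H) the set $\psi(C)$ carries a Frostman measure. This measure is at most $\mathcal H^s$, so it has the form $f\nu$. For a small rational $c>0$, the set $\psi(C)\cap\{f\ge c\}$ has positive $\nu$-measure, and the restriction of $c\nu$ to it lies in $\mathcal F$. Now apply Lusin's theorem to $\psi$ on the preimage of this set.

By exhaustion, there are good sets $L_n$, with constants $c_n$, whose union has $\lambda$-measure 1. Given an instance $A$, form
$$A'=\{0^\omega\}\cup\bigcup_n0^n1\big(L_n\cap\psi^{-1}(A)\big).$$
This is closed and has positive measure.

Given $\mu\in\mathsf{BD}(A')$, find $n$ with $\mu[0^n1]>0$, and put $\mu'(C)=\mu(0^n1C)$. Then $\mu'$ is nonzero, $\mu'\le\lambda$, and $\mu'$ is carried by $L_n\cap\psi^{-1}(A)$. So $c_n(\psi|_{L_n})_*\mu'$ is a Frostman measure carried by $A$.

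**Proof that $\mathsf{BD}\le^c_W\mathrm{Frost}_{X,s}$.** Take $V_n$ and $x_\infty$ as in 5.2. Let $\nu_n$ and $\psi_n$ be as above for $Y=V_n$. Write $\mathcal H^s|_{V_n}=f_n\nu_n$, with $f_n$ finite.

By Lusin's theorem there are compact sets $L_n\subseteq2^{\mathbb N}$ and positive integers $C_n$ such that:

- $\lambda(L_n)>1-2^{-n}$;
- $\psi_n|_{L_n}$ is continuous, and hence a homeomorphism onto its image;
- $f_n\circ\psi_n\le C_n$ on $L_n$.

Given a closed $A\subseteq2^{\mathbb N}$ with $\lambda(A)>0$, form
$$A'=\{x_\infty\}\cup\bigcup_n\psi_n(A\cap L_n).$$
For large $n$ we have $\lambda(A\cap L_n)>0$, so $\mathcal H^s(A')>0$.

Given a Frostman measure $\mu$ on $A'$, find $n$ with $\mu(V_n)>0$. The measure $\mu|_{V_n}$ is carried by $\psi_n(A\cap L_n)$ and is at most $\mathcal H^s$. Hence it is at most $C_n\nu_n$. Push it forward by $(\psi_n|_{L_n})^{-1}$ and divide by $C_n$. The result belongs to $\mathsf{BD}(A)$.

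This proves every entry of the table in Theorem A.

## 6. Separations

### 6.1 Avoiding PA degrees

**Lemma 6** (compare [Liu]). Let $A\subseteq2^{\mathbb N}$ be a closed set with a $Z$-computable name and $\lambda(A)>0$. Let $h$ be a partial $\{0,1\}$-valued function on $\mathbb N$ with no $Z$-computable extension in $2^{\mathbb N}$. Then some $G$ computes a member of $\mathsf{BD}(A)$, while $Z\oplus G$ computes no extension of $h$ in $2^{\mathbb N}$.

*Proof.* Let $\mathcal M=\{\mu:0\le\mu\le\lambda\}$. Identify a measure with its values $\mu[\sigma]$ on cylinders. Then $\mathcal M$ is an effectively closed subset of the Hilbert cube. So emptiness of a $Z$-effectively closed subset of $\mathcal M$ is uniformly $Z$-semidecidable.

*Stems.* A *stem* $\tau$ of height $k$ assigns to each binary string $\sigma$ with $|\sigma|\le k$ a nonempty rational interval $I_\sigma=(a_\sigma,b_\sigma)$. We require
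$$b_\sigma>0,\qquad b_\sigma-a_\sigma\le4^{-|\sigma|},\qquad \overline{I_{\sigma0}+I_{\sigma1}}\subseteq I_\sigma\ \text{ for }|\sigma|<k .$$
Put $O_\tau=\{\mu\in\mathcal M:\mu[\sigma]\in I_\sigma\text{ for all }|\sigma|=k\}$. If $\tau'$ properly extends $\tau$, then $\overline{O_{\tau'}}\subseteq O_\tau$. Each member of $O_\tau$ lies in $O_{\tau'}$ for some proper extension $\tau'$.

Let $O_\tau^\uparrow$ be the set of $\mu\in\mathcal M$ that dominate some member of $O_\tau$. Scaling down separately on each cylinder of length $k$ shows that
$$O_\tau^\uparrow=\{\mu\in\mathcal M:\mu[\sigma]>a_\sigma\text{ for all }|\sigma|=k\}.$$
So $O^\uparrow_\tau$ is effectively open, uniformly in $\tau$.

*Conditions.* A *condition* is a pair $(\tau,Q)$, where $Q\subseteq\mathcal M$ is $Z$-effectively closed, is closed under passing to smaller measures, and meets $O_\tau$. A condition is extended by extending $\tau$ and shrinking $Q$.

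Start with $Q=\{\mu\in\mathcal M:\mu(2^{\mathbb N}\setminus A)=0\}$ and a stem of height 0 with $0<a_\emptyset<\lambda(A)<b_\emptyset$. The measure $\lambda|_A$ shows that this is a condition.

Consider any sequence of successive extensions $(\tau_j,Q_j)$ whose heights tend to infinity, and let $G$ code $\bigcup_j\tau_j$. The intervals on level $k$ have total length at most $2^{-k}$. By compactness, there is therefore exactly one measure $\mu_G$ in all the sets $O_{\tau_j}\cap Q_j$. It is computable from $G$ and belongs to $\mathsf{BD}(A)$.

It remains to show the following. Given a condition $(\tau,Q)$ and a Turing functional $\Phi$, some extension ensures that $\Phi^{Z\oplus G}$ is not an extension of $h$ in $2^{\mathbb N}$.

*Meeting one requirement.* For $n\in\mathbb N$ and $i\in\{0,1\}$, put
$$Q_{n,i}=Q\setminus\bigcup\{O^\uparrow_{\tau'}:\tau'\supseteq\tau,\ \Phi^{Z\oplus\tau'}(n){\downarrow}=i\}.$$
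These sets are uniformly $Z$-effectively closed, and closed under passing to smaller measures.

Fix $\mu^*\in Q\cap O_\tau$. Let $\|\cdot\|$ be the total variation norm, which is the $L^1(\lambda)$ norm of the density. Choose a rational $\delta>0$ such that every $\mu\in\mathcal M$ with $\|\mu-\mu^*\|\le3\delta$ lies in $O_\tau$. Choose a measure $\rho$ with a locally constant rational density such that $\|\rho-\mu^*\|\le\delta$. The set
$$R=\{\mu\in\mathcal M:\|\mu-\rho\|\le\delta\}$$
contains $\mu^*$. It is effectively closed, because $\|\mu-\rho\|=\sup_k\sum_{|\sigma|=k}|\mu[\sigma]-\rho[\sigma]|$.

Suppose first that, for some $n$, there are $\mu_0\in R\cap Q_{n,0}$ and $\mu_1\in R\cap Q_{n,1}$. Let $\mu$ be the measure whose density is the minimum of their densities. Then $\|\mu-\rho\|\le2\delta$, so $\mu\in O_\tau$. Also $\mu\in Q_{n,0}\cap Q_{n,1}$. Hence $(\tau,Q_{n,0}\cap Q_{n,1})$ is a condition.

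This condition prevents $\Phi^{Z\oplus G}(n)$ from converging to 0 or 1. Indeed, a computation with value $i$ would use a stem $\tau'\supseteq\tau$ with $\mu_G\in O_{\tau'}$, contrary to $\mu_G\in Q_{n,i}$.

Otherwise, for each $n$ we can $Z$-computably find $i(n)$ with $R\cap Q_{n,i(n)}=\emptyset$. By the hypothesis on $h$, there is $n\in\operatorname{dom}h$ with $i(n)\ne h(n)$. Since $\mu^*\in R\cap Q$, we have $\mu^*\in O_{\tau'}^\uparrow$ for some $\tau'\supseteq\tau$ with $\Phi^{Z\oplus\tau'}(n)=i(n)$.

As $Q$ is closed under passing to smaller measures, it meets $O_{\tau'}$. So $(\tau',Q)$ is a condition, and it ensures $\Phi^{Z\oplus G}(n)\ne h(n)$. ∎

### 6.2 Proof of (1)

We have $\mathsf{BD}\le_W\mathsf C_{\mathbb N\times2^{\mathbb N}}$ by the proof of Lemma 5, with the constraints $\Gamma(p)[\sigma]\le2^{-|\sigma|}$. No oracle is needed here. The space $\operatorname{Prob}(2^{\mathbb N})$ is a computable image of $2^{\mathbb N}$, by coding the ratios in which mass splits at each string.

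Suppose that $\mathsf C_{2^{\mathbb N}}\le_W\mathsf{BD}$ relative to $Z$. Take a partial $Z$-computable $\{0,1\}$-valued function $h$ with no $Z$-computable total extension. Its extensions form a $Z$-computable instance of $\mathsf C_{2^{\mathbb N}}$. The reduction produces a $Z$-computable instance of $\mathsf{BD}$ such that every name of a solution, joined with $Z$, computes an extension of $h$. This contradicts Lemma 6.

The two middle inequalities in (1) are the standard ones quoted in Section 2.

Clearly $\mathsf C_{\mathbb N^{\mathbb N}}\le_W\mathsf{DS}_{\mathbb N^{\mathbb N}}$. For strictness relative to $Z$, list the $\Pi^0_1(Z)$ subsets $S_e$ of $\mathbb N^{\mathbb N}$. A dense sequence in $\bigcup_e e^\frown S_e$ enumerates the $\Sigma^1_1(Z)$-complete set $\{e:S_e\neq\emptyset\}$. By the Gandy basis theorem [Sa], every nonempty $\Pi^0_1(Z)$ set has a member $y$ such that this complete set is not hyperarithmetic in $y\oplus Z$. So there is no converse reduction.

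This completes the proof of Theorem A. ∎

### 6.3 Proof of Proposition D

Fix a nonempty $\Pi^0_1$ class $A_0\subseteq2^{\mathbb N}$ consisting of Martin-Löf random sequences. It has positive measure.

**From a measure to a martingale.** Suppose $Z$ computes a name of some $\mu\in\mathsf{BD}(A_0)$. Then $Z$ computes a nonzero measure $\nu\le\mu$ with rational values on cylinders. To construct it, start with a rational $0<\nu[\emptyset]<\mu[\emptyset]$. Given $\nu[\sigma]$, search for a rational splitting in which each part $\nu[\sigma i]$ is either zero or strictly below $\mu[\sigma i]$.

The function $N(\sigma)=2-2^{|\sigma|}\nu[\sigma]$ is a martingale with values in $[1,2]$. We have $N(\emptyset)<2$, and $N(\sigma)=2$ whenever $[\sigma]\cap A_0=\emptyset$. Bet in the proportions given by $N$, restarting each time $N$ reaches 2. Each completed round multiplies the capital by $2/N(\emptyset)>1$.

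If $x$ is not Martin-Löf random, then no tail of $x$ lies in $A_0$. So every round ends and the strategy succeeds on $x$. Hence $Z\in\mathrm{High(CR,MLR)}$.

**From martingales to a measure.** Let $Z\in\mathrm{High(CR,MLR)}$, and let $A$ be a computable instance of $\mathsf{BD}$. Its complement is generated by a prefix-free c.e. set $S$ of strings, and has measure less than 1. So no infinite concatenation of members of $S$ is Martin-Löf random.

We claim that there is a positive, rational-valued, $Z$-computable martingale $N$ with $N(\emptyset)<1$ such that every member of $S$ has a prefix on which $N\ge1$.

Suppose not. List all positive, rational-valued, $Z$-computable martingales as $N_0,N_1,\dots$. We choose strings $x_k\in S^k$ and rationals $\varepsilon_k>0$ inductively, starting from the empty string $x_0$.

Given $x_k$, choose $\varepsilon_k$ so small that $M_k=\sum_{j\le k}\varepsilon_jN_j$ is below 1 on all prefixes of $x_k$. Apply the failure of the claim to the martingale $\sigma\mapsto M_k(x_k\sigma)$. This gives $\sigma\in S$ such that $M_k<1$ on all prefixes of $x_{k+1}=x_k\sigma$, so the induction continues.

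Every $N_j$ is bounded along the limit of the $x_k$. This limit is thus computably random relative to $Z$, but it is not Martin-Löf random. The contradiction proves the claim.

Put $u(\sigma)=2^{-|\sigma|}\max\{0,1-N(\sigma)\}$. Then $u(\sigma)\le u(\sigma0)+u(\sigma1)$. Set $\mu[\emptyset]=u(\emptyset)$, and split each positive mass $\mu[\sigma]$ in the ratio $u(\sigma0):u(\sigma1)$. By induction, $\mu[\sigma]\le u(\sigma)\le2^{-|\sigma|}$. Each member of $S$ has a prefix of mass zero. So $\mu$ is a $Z$-computable member of $\mathsf{BD}(A)$.

**Comparison with $\mathsf{PC}$.** Given an instance $(E,A)$ of $\mathsf C_{\mathbb N}\times\mathsf{PC}$, apply $\mathsf{BD}$ to $\{0^\omega\}\cup\bigcup_{n\in E}0^n1A$. A solution yields some $n\in E$ and a point of $A$.

A converse reduction would give a positive-measure set of oracles that compute members of $\mathsf{BD}(A_0)$. All these oracles would be in $\mathrm{High(CR,MLR)}$. That class has measure zero, by Franklin, Stephan and Yu [FSY]. ∎

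## 7. Proof of Theorem B

The reductions in Section 5 are computable from the fixed data they use. For parts 1 and 2 we supply computable data.

### Euclidean spaces

Let $\pi:2^{\mathbb N}\to[0,1]^m$ read $m$ interleaved binary expansions. It is a computable surjection, and $\pi_*\lambda$ is Lebesgue measure $\mathcal L$ on the cube. Let $K_n$ list the unit lattice cubes contained in $X$, with repetitions allowed. Let $\pi_n:2^{\mathbb N}\to K_n$ be the corresponding translates of $\pi$.

*Upper bounds and prescribed support.* Push-forward by $\pi_n$ maps $\operatorname{Prob}(2^{\mathbb N})$ onto $\operatorname{Prob}(K_n)$. This gives uniformly computable maps $g_n$ for Lemma 5, and the resulting reductions are uniform in $s$.

For 5.2, choose a computable sequence of balls $V_n$ inside the unit cube, with disjoint closures, converging effectively to the origin and omitting it. Let $T_n$ be a closed rational cube inside $V_n$. For $s\le m$, a multiple of $\mathcal L|_{T_n}$ is a Frostman measure with support $T_n$. Hence $\mathrm{StrictFrost}_{X,s}\equiv_W\lim$.

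*The case $s<m$.* Choose an even $k$ with $k^m/2\ge(2k)^s$. Put $b=2k$ and $\Delta=\{0,2,\dots,b-2\}^m$. Define
$$e:\Delta^{\mathbb N}\to[0,1]^m,\qquad e(u)=\sum_{j\ge0}u_jb^{-j-1}.$$
If $u$ and $v$ first differ at position $j$, then $|e(u)-e(v)|\ge b^{-j-1}$. So $e$ is a computable embedding, with computably closed range and computable inverse.

Colour half of $\Delta$ with 0 and half with 1. Let $\varphi(e(u))$ be the sequence of colours of $u$. The uniform product measure on a fibre of $\varphi$ gives each cylinder of length $j$ mass at most $(k^m/2)^{-j}\le b^{-js}$. It therefore gives a set of diameter $t$ mass at most $(bt)^s$.

Computable similar copies of this construction inside the balls $V_n$ supply the data for 5.4.

*The case $s=m$.* We have $2^{-m}(\pi_n)_*\lambda\in\mathcal F$, and every instance has positive Lebesgue measure. So the first reduction in 5.5 works with $L_n=2^{\mathbb N}$, $c_n=2^{-m}$, and $\pi_n$ in place of $\psi|_{L_n}$.

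Conversely, given an instance $A$ of $\mathsf{BD}$, compute the closed set $\pi(A)$. It has positive Lebesgue measure. A Frostman measure $\mu$ on it satisfies $\mu\le m^{m/2}\mathcal L$, by the diameter bound applied to cubes. Put
$$\mu'[\sigma]=m^{-m/2}\,\mu(\operatorname{int}\pi[\sigma]),$$
with interiors taken in $\mathbb R^m$. Boundaries of boxes are $\mu$-null, so this defines a nonzero measure $\mu'\le\lambda$, and we can compute a name of it. If $[\sigma]$ misses $A$, then $\operatorname{int}\pi[\sigma]$ misses $\pi(A)$. Hence $\mu'\in\mathsf{BD}(A)$.

### Hilbert space

The space $\operatorname{Prob}(\ell^2)$ is a complete computable metric space, in which the measures of open sets are lower semicomputable [HR]. It is therefore the image of a total computable map on $\mathbb N^{\mathbb N}$ [BBP]. So Lemma 5 holds without an oracle.

Index the standard basis of $\ell^2$ as $(\mathbf e_{j,n})_{j,n\in\mathbb N}$. For $u\in\mathbb N^{\mathbb N}$, put $e(u)=\sum_j2^{-j}\mathbf e_{j,u(j)}$. The range $F$ of $e$ is computably closed, since it is defined by the conditions
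$$x_{j,n}\in\{0,2^{-j}\},\qquad\sum_nx_{j,n}^2=4^{-j}.$$
The inverse of $e$ is computable on $F$. If $u(j)\ne v(j)$, then $\|e(u)-e(v)\|\ge2^{-j}$.

Fix an integer $N\ge2^s$, and put $\varphi(e(u))(j)=\lfloor u(j)/N\rfloor$. The uniform product measure on a fibre has that fibre as its support. It gives a set of diameter $t$ mass at most $t^s$. So $F$ and $\varphi$ are computable data for 5.3.

### The oracle is necessary

Give $2^{\mathbb N}$ the metric $d(x,y)=2^{-\min\{n:\,x(n)\ne y(n)\}}$. Let $T$ be a computable tree whose set of paths is the class $A_0$ of 6.3. Put
$$X=A_0\cup\{\sigma0^\omega:\sigma\in T\}.$$
This set is closed, the points $\sigma0^\omega$ are dense in it, and it is decidable which cylinders meet it. So $X$ is a computably compact computable metric space. Since $\lambda(X)>0$, it has Hausdorff dimension 1. Hence $(X,1/2)$ is in Case II.

A computable instance $A$ of $\mathrm{Frost}_{X,1/2}$ is an uncountable $\Pi^0_1$ subset of $X$. It therefore contains a Martin-Löf random point, so $\lambda(A)>0$. Every $\mu\le\lambda$ satisfies $\mu(B(x,r))\le\min\{1,r\}\le r^{1/2}$. So every member of $\mathsf{BD}(A)$ solves this instance.

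By Lemma 6 with $Z$ computable, the argument of 6.2 gives $\mathsf C_{2^{\mathbb N}}\not\le_W\mathrm{Frost}_{X,1/2}$. Thus the equivalence of Case II fails for this space without an oracle. ∎
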